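\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sym}{\mathfrak S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Intervals in the $m$-ascent posets:\\ exact enumeration and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baril, Bousquet-M\'elou, Kirgizov and Naima showed that the intervals of the ascent lattice on Dyck paths have an algebraic generating function, and that for $m\ge2$ the corresponding series for $m$-Dyck paths and for mirrored $m$-Dyck paths are not D-finite. We express both series, for every $m$, as integrals involving the conformal map of a domain bounded by an explicit algebraic curve. We then prove that for $m\ge 2$ neither series satisfies any algebraic differential equation, linear or not. This result concerns the univariate counting series themselves. It also applies to sylvester classes of $m$-parking functions, and to a family of quadrant excursions. The proof extracts, from the analytic continuation of the series around its dominant singularity, the complex rotation number of a family of circle diffeomorphisms.
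\end{abstract}

\section{Introduction and main results}

For several orders on Dyck paths, the enumeration of intervals extends smoothly to $m$-Dyck paths. For instance, the $m$-Tamari lattices~\cite{BFP} and their greedy analogues~\cite{BC} have algebraic interval generating functions for all $m$. The \emph{ascent order} behaves differently. It was introduced by Chenevi\`ere~\cite{Che}, and studied by Baril, Bousquet-M\'elou, Kirgizov and Naima~\cite{BBKN}. If Dyck paths are written as words in up steps $U$ and down steps $D$, it is generated by the moves $DU^kD\to U^kDD$, for $k\ge1$.

Among Dyck paths with $mn$ up steps, those whose maximal runs of up steps have lengths divisible by $m$ form a poset $\mathbb D_{m,n}$. The same condition on down steps defines the \emph{mirrored} poset $\mathbb D'_{m,n}$. Let $g_m(n)$ and $\tilde g_m(n)$ be their numbers of intervals, and set
\[
G_m(t)=\sum_{n\ge1}g_m(n)t^n,\qquad \tilde G_m(t)=\sum_{n\ge1}\tilde g_m(n)t^n .
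\]
(We use tildes for the primed series of~\cite{BBKN}, and keep primes for derivatives.) The main theorem of~\cite{BBKN} states that
\[
G_1=\tilde G_1=Z(1-2Z+2Z^3),\qquad\text{where}\quad Z=t(1+Z)(1+2Z)^2 .
\]
For $m\ge2$, that paper gives functional equations but does not solve them. It proves~\cite[Props.~2 and~3]{BBKN} that
\begin{equation}\label{asympt}
g_m(n)\sim C\mu^nn^{\alpha},\qquad \tilde g_m(n)\sim \tilde C\tilde\mu^nn^{\tilde\alpha},
\end{equation}
where $C,\tilde C>0$, the exponents $\alpha$ and $\tilde\alpha$ are irrational when $m\ge2$, and
\[
\mu=\frac{m^2+2+m\sqrt{m^2+4}}2\Big(\frac{2+\sqrt{m^2+4}}m\Big)^{m},\qquad
\tilde\mu=\big(2m+\sqrt{1+4m^2}\big)\Big(\frac{1+\sqrt{1+4m^2}}{2m}\Big)^{2m}.
\]
By the criterion of~\cite{BRS}, an irrational exponent excludes \emph{linear} differential equations. It does not exclude non-linear ones. Recall that $F(t)$ is \emph{D-algebraic} if $P(t,F,F',\dots,F^{(n)})=0$ for some non-zero complex polynomial $P$. Nine models of quadrant walks with small steps have irrational exponents and are nevertheless D-algebraic~\cite{BBR}. They are solved by the invariant method, which is also the method that gives $G_1$. Our main result shows that this does not happen for ascent intervals.

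\begin{theorem}\label{thm:main}
For every $m\ge2$, neither $G_m(t)$ nor $\tilde G_m(t)$ is D-algebraic. Hence each of these series is algebraic if $m=1$, and satisfies no algebraic differential equation otherwise.
\end{theorem}

The proof starts from an exact solution of the functional equations, valid for all $m$.

\begin{theorem}\label{thm:exact}
Let $m\ge1$. For $0<t<1/\mu$ and $0<t<1/\tilde\mu$ respectively, the sets
\begin{align*}
\Gamma_t&=\Big\{z\in\C:\ |z|^2(1-|z|^2)^m=t\,|1+z|^{2m},\ \ |z|\le \tfrac{\sqrt{m^2+4}-m}{2}\Big\},\\
\tilde\Gamma_t&=\Big\{z\in\C:\ |z|^2-1=t\,|z|^{2m}|1+z|^{2},\ \ |z|\le \tfrac{1+\sqrt{1+4m^2}}{2m}\Big\}
\end{align*}
are analytic Jordan curves surrounding $0$. Let $\varphi$ and $\tilde\varphi$ map the unit disc conformally onto their interiors, fixing $0$ with a positive derivative. Then
\begin{align*}
G_m(t)&=\frac1{\pi\varphi'(0)}\int_{-\pi}^{\pi}\frac{|\varphi(e^{ix})|^2}{1-|\varphi(e^{ix})|^2}\,\Im\varphi(e^{ix})\,\sin x\,dx,\\
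\tilde G_m(t)&=\frac1{2\pi}\int_{-\pi}^{\pi}\big(|\tilde\varphi(e^{ix})|^2-1\big)\,\Im\tilde\varphi(e^{ix})\,\tan\frac x2\,dx .
\end{align*}
\end{theorem}

The interpretations of $\tilde g_m(n)$ found in~\cite{BBKN} give further consequences of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor}
For $m\ge2$, none of the following series is D-algebraic in $t$:
\begin{itemize}
\item the generating function of sylvester classes of $m$-parking functions~\cite{NT};
\item the length generating function of quadrant walks from the origin to itself, with step polynomial $(1+x)^m(1+y)(1+x+y)/(xy)$;
\item the trivariate series $G_m(t;x,y)$ and $\tilde G_m(t;x,y)$ of~\cite[Sec.~4]{BBKN}, even if the equation may have coefficients in $\C(x,y)$.
\end{itemize}
\end{corollary}

For quadrant walks with small steps, differential transcendence was established by Dreyfus, Hardouin, Roques and Singer~\cite{DHRS} in the catalytic variables, and by Dreyfus and Hardouin~\cite{DH} in the length variable. These Galois-theoretic results deal with trivariate series, and do not pass to their univariate specializations. We know of no earlier proof for the excursion series of a quadrant model.

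Theorem~\ref{thm:exact} follows the boundary value approach to quadrant walks~\cite{CB,FIM,Ras}. Curves similar to ours, in the critical case, appear in the work of Hoang, Raschel and Tarrago on harmonic functions~\cite{HRT}. For Theorem~\ref{thm:main} we use Arnold's \emph{complex rotation number}, whose boundary behaviour was studied by Risler~\cite{Ris}, Moldavskis~\cite{Mol}, and Buff and Goncharuk~\cite{BG}.

\medskip\noindent{\bf Outline of the paper.}
Section~\ref{sec:exact} turns the functional equations into boundary value problems and proves Theorem~\ref{thm:exact}. In Section~\ref{sec:circle} we attach to the kernel a family of circle diffeomorphisms, and show that only finitely many of them have finite order. In Section~\ref{sec:rot} we deduce that their complex rotation number is not D-algebraic. Section~\ref{sec:trans} recovers this function from the branches of the counting series, which proves Theorem~\ref{thm:main}. One Taylor expansion is deferred to the appendix.

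\section{Exact enumeration of intervals}\label{sec:exact}

We treat both families at once. We write $G=G_m$ in the \emph{direct case} and $G=\tilde G_m$ in the \emph{mirrored case}, and we use the following notation.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c}
&\text{direct case}&\text{mirrored case}\\\hline
T(z,w)& zw\Big(\dfrac{1-zw}{(1+z)(1+w)}\Big)^m&\dfrac{zw-1}{(zw)^m(1+z)(1+w)}\\
K_t(z,w)& zw(1-zw)^m-t(1+z)^m(1+w)^m& zw-1-t(zw)^m(1+z)(1+w)\\
h(z,w)&(z-w)\,\dfrac{zw}{1-zw}&(z-w)(zw-1)\\
z_c&\dfrac{\sqrt{m^2+4}-m}{2}&\dfrac{1+\sqrt{1+4m^2}}{2m}\\
\cE(H)&H'(0)&H(0)-H(-1)
\end{array}
\]
Thus $K_t$ is the numerator of $T-t$. The number $t_c:=T(z_c,z_c)$ equals $1/\mu$ or $1/\tilde\mu$, so it is the radius of convergence of $G$. In both cases we now write $\Gamma_t=\{z:|z|\le z_c,\ K_t(z,\bar z)=0\}$.

\subsection{A boundary condition}

\begin{lemma}\label{lem:curve}
For $0<t\le t_c$, the set $\Gamma_t$ is a Jordan curve, made of two conjugate arcs joining a negative point to a positive one. On this curve $\partial_wK_t(z,\bar z)\ne0$, except at $z=z_c$ when $t=t_c$. In the mirrored case the negative point is $-1$, and the open unit disc lies inside $\Gamma_t$.
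\end{lemma}

\begin{proof}
Let $\varrho\in(0,z_c]$ in the direct case, and $\varrho\in(1,z_c]$ in the mirrored case. (In the latter, $-1$ is the only point of $\Gamma_t$ with $|z|\le1$.) On the circle $|z|=\varrho$, the value $T(z,\bar z)$ is a function of $\Re z$ with negative derivative. Its minimum $T(\varrho,\varrho)$ is
\[
\varrho^2\Big(\frac{1-\varrho}{1+\varrho}\Big)^m\qquad\text{or}\qquad\frac{\varrho-1}{\varrho^{2m}(\varrho+1)} .
\]
This increases from $0$ to $t_c$, with a positive derivative for $\varrho<z_c$. The maximum is $T(-\varrho,-\varrho)$. In the direct case it increases from $0$ with a positive derivative. In the mirrored case it decreases, and hence always exceeds $t_c$. This gives the two arcs, parametrized by $|z|$. It also shows that the gradient of the real function $K_t(z,\bar z)$ is non-zero where claimed. At $-1$, we have $\partial_wK_t(-1,-1)=-1$.
\end{proof}

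Let $\Omega_t$ be the closed region bounded by $\Gamma_t$. For $t<t_c$, the equation $K_t(z,w)=0$ defines near $\Gamma_t$ a holomorphic function $w=\xi(z)$, equal to $\bar z$ on $\Gamma_t$. It is an involution. We regard $h$ as the function $h(z,\xi(z))$, so that $h\circ\xi=-h$.

\begin{lemma}\label{lem:small}
For small $t>0$ there is a function $H$, holomorphic near $\Omega_t$, such that $H-H\circ\xi=h$ and $\cE(H)=G(t)$.
\end{lemma}

\begin{proof}
By~\cite[Sec.~4]{BBKN}, we have $G(t)=tQ(1,1)$, where $Q(x,y)\in\mathbb N[x,y][[t]]$ satisfies
\[
\Big(1-tx^m-\frac{tx^my^2}{(x-y)(y-1)}\Big)Q(x,y)=1-\frac{ty^{m+2}Q(y,y)}{(x-y)(y-1)}-t\,\frac{x^mQ(x,1)-Q(1,1)}{(x-1)(y-1)}
\]
in the direct case, and
\begin{multline*}
\big((x-1)(y-1)-tx^my(x+y-1)\big)Q(x,y)\\
=(x-1)(y-1)-ty^2Q(1,y)-tx^{m+1}Q(x,1)+tQ(1,1)
\end{multline*}
in the mirrored case. The coefficient of $t^n$ in $Q$ has degree $O(n)$. Hence $Q$ converges on any prescribed bounded set of $(x,y)$ when $t$ is small. Let $z\in\Gamma_t$, $w=\bar z$ and $y=1+z$.

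In the direct case, take $x=(1+z)(1+w)/(1-zw)$. Then
\[
tx^m=zw,\qquad \frac{y^2}{(x-y)(y-1)}=\frac{1-zw}{zw},
\]
so the left-hand side vanishes. Set $H(z)=tz(1+z)^mQ(1+z,1+z)$. Multiplying the equation by $z^2w/(1-zw)$ shows that $H(z)-z^2w/(1-zw)$ depends only on $t$ and $x$.

In the mirrored case, take $x=zw$. The factor of $Q(x,y)$ becomes $zK_t(z,w)=0$. With $H(z)=t(1+z)^2Q(1,1+z)$, we find that $H(z)-z(zw-1)$ depends only on $t$ and $x$.

In both cases $x$ is symmetric in $z$ and $w$. Exchanging them and subtracting gives $H(z)-H(w)=h(z,w)$. Finally, $\cE(H)=tQ(1,1)$.
\end{proof}

\subsection{Carleman problems}

We shall need this boundary condition on domains that do not lie in the plane. A \emph{Carleman problem} consists of the following data:
\begin{itemize}
\item a closed topological disc $D$ in a Riemann surface, with piecewise smooth boundary;
\item a holomorphic involution $\xi$ of a neighbourhood of $\partial D$, which maps $\partial D$ to itself and reverses its orientation;
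\item a function $h$, holomorphic near $\partial D$, such that $h\circ\xi=-h$.
\end{itemize}
A \emph{solution} is a function $H$, holomorphic near $D$, such that $H-H\circ\xi=h$ on $\partial D$. A family of problems is \emph{holomorphic} if $\xi$, $h$ and the transition maps of the surface depend holomorphically on the parameters, while $\partial D$ moves continuously. The next lemma is classical, but we will reuse its proof.

\begin{lemma}\label{lem:carleman}
A Carleman problem has a solution, unique up to an additive constant. In a holomorphic family, the solution that vanishes at a given point depends holomorphically on the parameters.
\end{lemma}

\begin{proof}
\emph{Fold} $D$ by identifying each boundary point with its image under $\xi$. The result is a topological sphere $\Sigma$. Since $\xi$ exchanges the two sides of $\partial D$, this sphere is a Riemann surface. It is covered by the interior of $D$ and by $\mathcal U/\xi$, where $\mathcal U$ is a thin invariant neighbourhood of $\partial D$.

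A function $H$ is a solution exactly when $H-h/2$ descends to $\mathcal U/\xi$. So we are looking for holomorphic functions on these two open sets, with difference $h/2$ on their intersection. This additive Cousin problem is solvable because $H^1(\mathbb P^1,\mathcal O)=0$. Two solutions differ by a holomorphic function on $\Sigma$, that is, by a constant.

In a holomorphic family, the spheres $\Sigma$ are the fibres of a proper holomorphic submersion. By the Fischer--Grauert theorem~\cite{FG}, such a submersion with isomorphic fibres is locally a product, here $\mathbb P^1\times B$ with $B$ a polydisc. We conclude because $H^1(\mathbb P^1\times B,\mathcal O)=0$.
\end{proof}

\begin{proposition}\label{prop:real}
For $0<t<t_c$, we have $G(t)=\cE(H)$, where $H$ solves the Carleman problem $(\Omega_t,\xi,h)$.
\end{proposition}

\begin{proof}
Let $t$ be complex and close to $t_0\in(0,t_c)$. The involution $\xi$ is still defined near $\Gamma_{t_0}$. It has two fixed points there, with derivative $-1$, and in the mirrored case one of them is $-1$. Perturb the upper arc of $\Gamma_{t_0}$ so that it joins these points, taking the upper arc of $\Gamma_t$ when $t$ is real. This arc and its image under $\xi$ bound a disc, and we obtain a holomorphic family. Hence $\cE(H)$ is analytic on $(0,t_c)$. By Lemma~\ref{lem:small}, it equals $G(t)$ for small $t$.
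\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Normalize $H(0)=0$. By uniqueness $H(\bar z)=\overline{H(z)}$, so $\Im H(z)=h(z,\bar z)/(2i)$ on $\Gamma_t$. The conformal map $\varphi$ has real coefficients, and extends analytically across the unit circle. Hence $H(\varphi(\zeta))=\sum_{n\ge1} c_n\zeta^n$, with real and exponentially small $c_n$. For $z=\varphi(e^{ix})$, this gives
\[
\frac{h(z,\bar z)}{2i}=\sum_{n\ge1}c_n\sin nx .
\]
In the direct case $G=c_1/\varphi'(0)$. In the mirrored case $\varphi(-1)=-1$, so $G=\sum_n(-1)^{n-1}c_n$, and we use $\int_{-\pi}^\pi\sin(nx)\tan(x/2)\,dx=2\pi(-1)^{n-1}$.
\end{proof}

\section{A family of circle maps}\label{sec:circle}

From now on, $m\ge2$.

\subsection{The kernel near its critical point}

In the direct case, set $c=z_c$, $\nu=1/m$ and $(z,w)=(ce^X,ce^Y)$. In the mirrored case, set $c=1/z_c$, $\nu=m$ and $(1/z,1/w)=(ce^X,ce^Y)$. In both cases $0<c<1$ and $\nu=c/(1-c^2)$. Up to an additive constant and a positive factor, $-\log T$ equals
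\begin{equation}\label{Phi}
\Phi(X,Y)=U(X)+U(Y)+V(X+Y),
\end{equation}
where $U(X)=\log(1+ce^X)$ and $V(X)=-\log(1-c^2e^X)-\nu X$. We have $U'(0)+V'(0)=0$, and $U''(0),V''(0)>0$. So $(z_c,z_c)$ is a non-degenerate local maximum of $T$ on $\R^2$.

Two involutions preserve $T$ near this point. The first is $\xi(z,w)=(w,z)$, in agreement with our earlier notation. The second is $\eta(z,w)=(z,w^*)$, where $w^*$ is the solution of $(T(z,w^*)-T(z,w))/(w^*-w)=0$ given by the implicit function theorem. Let $\tau=\eta\circ\xi$. The following lemma gives the beginning of its Birkhoff normal form. We write $O_d$ for terms of degree at least $d$.

\begin{lemma}\label{lem:normal}
There are holomorphic coordinates $(a,b)$ centred at $(z_c,z_c)$, and constants $C_0>0$, $\theta\in(0,\pi)$ and $\kappa\in\R$, such that:
\begin{enumerate}
\item[(i)] $T=t_c-ab$ and $\xi(a,b)=(b,a)$, and complex conjugation of $(z,w)$ reads $(a,b)\mapsto(\bar b,\bar a)$;
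\item[(ii)] $z=z_c-C_0(e^{-i\theta/2}a+e^{i\theta/2}b)+O_2$;
\item[(iii)] $\tau(a,b)=(ae^{iR},be^{-iR})$, where $R=\theta+\kappa ab+O_3$ is real when $b=\bar a$, and $R\circ\xi\circ\tau=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=z+w-2z_c$ and $y=z-w$. By symmetry, $t_c-T=x^2A(x)+y^2B(x,y^2)$, where $A$ and $B$ are real analytic and positive at the origin. Put $x_1=\pm x\sqrt A$ and $y_1=\pm y\sqrt B$. Then $a=x_1+iy_1$ and $b=x_1-iy_1$ satisfy (i), and a suitable choice of signs gives~(ii).

Since $\eta$ preserves $z$ and $ab$, its linear part is $(a,b)\mapsto(e^{i\theta}b,e^{-i\theta}a)$. So $\tau$ preserves $ab$ and has linear part $\tau_0(a,b)=(e^{i\theta}a,e^{-i\theta}b)$. It therefore has the form $(ae^{iR},be^{-iR})$ with $R(0,0)=\theta$. The function $R$ is real on real points, and $R\circ\xi\circ\tau=R$ because $\xi\circ\tau$ is an involution.

It remains to remove the monomials $a^d$ and $b^d$ from $R$, first for $d=1$ and then for $d=2$. Let $R_d$ be their contribution; it satisfies $R_d\circ\xi\circ\tau_0=R_d$. As $e^{id\theta}\ne1$, there is a unique linear combination $\chi$ of $a^d$ and $b^d$ with $\chi-\chi\circ\tau_0=R_d$. By uniqueness, $\chi$ is real on real points and $\chi\circ\xi=-\chi$. The new coordinates $(ae^{i\chi},be^{-i\chi})$ still satisfy (i) and (ii), and they replace $R$ by $R+\chi\circ\tau-\chi$.
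\end{proof}

\begin{lemma}\label{lem:twist}
For $m\ge2$, we have $\kappa\ne0$.
\end{lemma}

This is proved in Appendix~\ref{app}. We now write $t=t_c-\eps$, and parametrize the curve $T=t$ near the critical point by
\begin{equation}\label{param}
(a,b)=(\sqrt\eps\,e^{is},\sqrt\eps\,e^{-is}).
\end{equation}
Our maps lift to $\xi(s)=-s$, $\tau(s)=s+R$ and $\eta(s)=\tau(-s)$. By (iii), $\eta$ is still an involution. For bounded $\Im s$,
\begin{equation}\label{tau}
\tau(s)=s+\theta+\kappa\eps+O(|\eps|^{3/2}),\qquad \partial_\eps\tau(s)=\kappa+O(|\eps|^{1/2}).
\end{equation}
For small $\eps>0$, the map $\tau$ induces an analytic diffeomorphism of the circle $\R/2\pi\Z$.

\subsection{Maps of finite order}

\begin{proposition}\label{prop:order}
Only finitely many of these circle diffeomorphisms have finite order.
\end{proposition}

In this subsection, we replace $(z,w)$ by $(1/z,1/w)$ in the mirrored case. The curve $T=t$ is then defined by the symmetric polynomial
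\[
K(z,w)=(zw)^A(1-zw)^B-t(1+z)^B(1+w)^B,
\]
with $(A,B)=(1,m)$ in the direct case and $(A,B)=(m,1)$ in the mirrored case. Note that $\nu=A/B$. Let $t\neq0$. For $z\notin\{0,-1\}$, the polynomial $K(z,\cdot)$ has degree $m+1$, and its roots avoid $0$ and $-1$. We call them the \emph{neighbours} of $z$. We say that $z$ is \emph{critical} if it has a multiple neighbour.

\begin{lemma}\label{lem:crit}
For all but finitely many $t\in\C$:
\begin{enumerate}
\item[(a)] each critical $z$ has $m-1$ simple neighbours and one double neighbour, at which $\partial_zK\ne0$;
\item[(b)] two distinct critical values have no common neighbour;
\item[(c)] some critical value has a simple neighbour that is not critical.
\end{enumerate}
\end{lemma}

\begin{proof}
These conditions are constructible in $t$. So it suffices to check them over the field of Puiseux series in an indeterminate $t$, to which we give valuation $1$. With $p=zw$, a neighbour $w$ is multiple if and only if $\frac{w}{1+w}+\frac{p}{1-p}=\nu$. The critical values are thus given by
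\[
z=\frac{p\,(1-\nu+\nu p)}{\nu-(1+\nu)p},\qquad\text{where}\quad
t=p^A\Big(\frac{(1-\nu+\nu p)(\nu-(1+\nu)p)}{\nu(1-p)^2}\Big)^B .
\]
The $A+2B$ solutions $p$ are conjugate over $\C(t)$. They lie near the three zeros of the right-hand side, which are distinct since $\nu\ne1$. We get $A$ critical values of valuation $1/A$, $B$ of valuation $1/B$, and $B$ of valuation $-1/B$. Their leading terms are distinct, so each has a single multiple neighbour. A triple neighbour would force $(1-\nu+\nu p)(\nu-(1+\nu)p)+p=0$, and $\partial_zK=0$ would force $z=w$. Both are impossible, as $p\notin\C$. This proves (a).

The Newton polygon of $K(z,\cdot)$ gives the valuations of the neighbours, with their numbers in brackets:
\[
\begin{array}{c|l}
\multicolumn{2}{c}{\text{direct case}}\\
z&\text{neighbours}\\\hline
1&0\ [m],\quad -m\ [1]\\
1/m&-1/m\ [m],\quad 1-1/m\ [1]\\
-1/m&1/m\ [m+1]
\end{array}
\qquad\qquad
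\begin{array}{c|l}
\multicolumn{2}{c}{\text{mirrored case}}\\
z&\text{neighbours}\\\hline
-1&1\ [m+1]\\
1&-1\ [m],\quad 0\ [1]\\
1/m&0\ [m],\quad -1/m\ [1]
\end{array}
\]
In each table the first line describes a single critical value, which shares no neighbour with the others. By conjugacy, this gives (b). The critical value of valuation $1$ satisfies~(c).
\end{proof}

The following ramification argument is in the spirit of Odoni's work on iterated polynomials~\cite{Odo}.

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Fix $t\neq 0$ satisfying Lemma~\ref{lem:crit}. We first show that the Galois group of $K(z,\cdot)$ over $\C(z)$ is the symmetric group $\Sym_{m+1}$. As $z\to\infty$, the roots have order $z^{-A/(m+1)}$, so the group contains an $(m+1)$-cycle. As $z\to0$, there are $A$ roots of order $z^{-(m+1)/A}$, and $B$ roots for which $1+w$ has order $z^{A/B}$. So the group contains an $m$-cycle, and is $2$-transitive. By (a) it contains a transposition, hence all of them.

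Next, there is an infinite sequence $z_0,z_1,\dots$ in which $z_0$ is the only critical term, $z_{j+1}$ is a simple neighbour of $z_j$, and $z_{j+1}\ne z_{j-1}$. Indeed, (c) gives $z_0$ and $z_1$. For $j\ge1$, the value $z_j$ has $m+1\ge3$ distinct neighbours, and by (b) at most one is critical.

Call a \emph{chain} of length $n$ any sequence $Z_0,\dots,Z_n$ of non-constant elements of a field extension of $\C$ such that $K(Z_j,Z_{j+1})=0$ and $Z_{j+1}\ne Z_{j-1}$. We claim that for every chain of length $n\ge1$, both polynomials
\[
P^-(w)=\frac{K(Z_0,w)}{w-Z_1},\qquad P^+(w)=\frac{K(Z_n,w)}{w-Z_{n-1}}
\]
have Galois group $\Sym_m$ over $F_n=\C(Z_0,\dots,Z_n)$. This holds for $n=1$ by the first paragraph.

Assume the claim up to $n$. Then all chains of length $n$ are isomorphic over $\C$. By the implicit function theorem, we may therefore take $Z_0=z_0+x$ and $Z_j\in z_j+x\C[[x]]$. Over $\C((x))$, the polynomial $P^+$ splits, while $P^-$ has one irreducible quadratic factor and $m-2$ linear ones. So the Galois group of $P^-P^+$ over $F_n$, viewed in $\Sym_m\times\Sym_m$, contains a pair (transposition, identity). As it projects onto both factors, it is the whole product. Hence $P^-$ still has group $\Sym_m$ over $F_{n+1}$, for every chain of length $n+1$. Reversing the chain treats its other end, and proves the claim.

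In particular $Z_{n+1}\notin F_n$ for $n\ge1$, so an infinite chain is never periodic. But the functions $Z_j=z\circ\tau^j$ on the circle form a chain. Indeed $Z_1=w$, and $Z_2\ne Z_0$ because $\eta$ is not the identity. Thus $\tau$ has infinite order.
\end{proof}

\section{Complex rotation numbers}\label{sec:rot}

Let $f$ be holomorphic and univalent near $\R$, with $f(s+2\pi)=f(s)+2\pi$ and $\Im f>0$ on $\R$. Take the region between $\R$ and $f(\R)$ modulo $2\pi$, and glue its sides by $f$. Uniformizing this torus gives a function $\psi$, univalent near the closed region, and a unique number $\Theta$, such that
\begin{equation}\label{psi}
\psi(0)=0,\qquad\psi(s+2\pi)=\psi(s)+2\pi,\qquad\psi(f(s))=\psi(s)+\Theta,\qquad\Im\Theta>0 .
\end{equation}
This number is the \emph{complex rotation number} of $f$. If $f$ depends holomorphically on a parameter, so do the torus, $\psi$ and $\Theta$; see~\cite[Ch.~2]{Ris} and~\cite{BG}.

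Suppose moreover that, throughout a horizontal strip containing $\R$ and $f(\R)$, the map $f$ is close to a translation and $\Im(f(s)-s)$ is bounded below by a positive constant. Then every orbit crosses the fundamental region once. The torus is the space of orbits of the strip, and $\psi$ extends univalently to the strip.

Now let $f_u(s)$ be real analytic for $(u,s)\in I\times\R$, where $I$ is an open interval. Assume that $f_u(s+2\pi)=f_u(s)+2\pi$, that $\partial_sf_u>0$, and that $\partial_uf_u>0$. The ordinary rotation number $\rho(u)=\lim f_u^n(0)/n$ is continuous and nondecreasing on $I$. The complex rotation number $\Theta(u)$ is defined in the upper half of a neighbourhood of $I$.

\begin{proposition}\label{prop:rot}
Assume that $\rho$ is not constant, and that only finitely many $f_u$, for $u\in I$, have finite order on the circle. Then $\Theta$ is not D-algebraic.
\end{proposition}

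We use two classical theorems. By the Herman--Yoccoz theorem~\cite{Yoc}, an analytic circle diffeomorphism for which $\rho/2\pi$ is Diophantine is analytically conjugate to a rotation. By the Luzin--Privalov theorem~\cite[Ch.~III]{Koo}, a function holomorphic in a half-disc, with nontangential limit $0$ on a subset of positive measure of the diameter, is identically zero. (The latter theorem is applied to $\Theta$ in~\cite{Gon}, for another purpose.)

Let $\mathcal D$ be the set of $u\in I$ such that $\rho(u)/2\pi$ is Diophantine. The next lemma is essentially known~\cite{Her,Ris}. We prove it in the form that we need, by refining the quasiconformal argument of Moldavskis~\cite{Mol,BG}.

\begin{lemma}\label{lem:dioph}
The set $\mathcal D$ has positive Lebesgue measure. At each $u_*\in\mathcal D$, the function $\Theta$ and all its derivatives have finite real nontangential limits. The limit of $\Theta$ is $\rho(u_*)$. The limit of $\Theta'$ is $\rho'(u_*)$, which exists and is positive.
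\end{lemma}

\begin{proof}
Let $v=u-u_*$. For each $n\ge1$, the map $f_u$ is conjugate to
\begin{equation}\label{average}
F_u(s)=s+p_n+O(v^{n+1}),\qquad p_n=\rho(u_*)+c_1v+\dots+c_nv^n,
\end{equation}
uniformly in a strip around $\R$. Here the $c_j$ are real, and the conjugacy is holomorphic in $(u,s)$ and real for real arguments. To see this, first conjugate $f_{u_*}$ to a rotation. If the error is then $v^je(s)+O(v^{j+1})$, let $c_j$ be the mean of $e$. By the Diophantine condition, the equation $\chi(s)-\chi(s+\rho(u_*))=e(s)-c_j$ has a real analytic periodic solution. Conjugating by $s+v^j\chi(s)$ gains one order. We have $c_1>0$ because $\partial_uf_u>0$.

For real $v$, \eqref{average} gives $\rho(u)=p_n+O(v^{n+1})$, so $\rho'(u_*)=c_1$. A function that is differentiable at every point of a null set maps it to a null set~\cite[Lem.~7.25]{Rud}. Since $\rho(\mathcal D)$ has full measure in the interval $\rho(I)$, the set $\mathcal D$ has positive measure.

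Now let $v\to0$ nontangentially, so that $\Im p_n$ has order $|v|$. The linearizing map $\psi$ of $F_u$ is defined on a fixed strip. Composing it with the conjugacy shows that $F_u$ also has complex rotation number $\Theta(u)$. The map
\[
s+yp_n\longmapsto s+y\,(F_u(s)-s),\qquad s\in\R,\quad 0\le y\le1,
\]
has differential $\mathrm{Id}+O(v^n)$. It induces a $(1+O(|v|^n))$-quasiconformal map between the marked tori with periods $(2\pi,p_n)$ and $(2\pi,\Theta)$. The hyperbolic distance between $p_n$ and $\Theta$ is at most the logarithm of the dilatation. Hence $\Theta(u)=p_n+O(v^{n+1})$ for every $n$. Cauchy's estimates in a narrower angle give the limits of the derivatives.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rot}]
Suppose that $P(u,\Theta,\dots,\Theta^{(n)})=0$, where $n$ is minimal and $P$ has minimal degree in its last variable. Let $S(u)$ be the derivative of $P$ in that variable, evaluated along $\Theta$. By minimality, $S\not\equiv0$. By Lemma~\ref{lem:dioph}, $S$ has a finite nontangential limit at each point of $\mathcal D$. By the Luzin--Privalov theorem, this limit is non-zero at some $u_*\in\mathcal D$.

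Near the limiting values at $u_*$, the implicit function theorem puts the equation in the form $\Theta^{(n)}=\Psi(u,\Theta,\dots,\Theta^{(n-1)})$, with $\Psi$ holomorphic. Let $\Theta_*$ be the holomorphic solution near $u_*$ whose initial conditions are these limits. By uniqueness for differential equations, $\Theta=\Theta_*$ on a vertical segment above $u_*$, and hence on a half-disc. (If $n=0$, the implicit function theorem gives this directly.)

By Lemma~\ref{lem:dioph}, $\Theta_*$ is real and strictly increasing on an interval $I_*$ around $u_*$, and equals $\rho$ on $\mathcal D\cap I_*$. Since $\rho'(u_*)>0$, the set $\Theta_*(\mathcal D\cap I_*)=\rho(\mathcal D\cap I_*)$ is dense near $\rho(u_*)$. So $\mathcal D$ is dense near $u_*$. By continuity, $\rho=\Theta_*$ near $u_*$, and $\rho$ is strictly increasing there.

Infinitely many $u_1$ near $u_*$ thus satisfy $\rho(u_1)=2\pi j/k$ for some integers $j$ and $k\geq 1$. For $u\ne u_1$ close to $u_1$, the function $f_u^k(s)-s-2\pi j$ has no real zero, and has the sign of $u-u_1$. It therefore vanishes identically at $u=u_1$. So all these maps $f_{u_1}$ have finite order, a contradiction.
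\end{proof}

Let us return to $\tau$, with the principal value of $\sqrt\eps$ and the parameter $u=\kappa\eps$. By~\eqref{tau} and Lemma~\ref{lem:twist}, this is an increasing family with non-constant rotation number. Also by~\eqref{tau}, its complex rotation number, which we now denote by $\Theta(\eps)$, is defined on the quarter disc
\[
\mathcal Q=\{\eps:\ |\eps|<\eps_0,\ \Re\eps>0,\ \Im(\kappa\eps)>0\}
\]
when $\eps_0$ is small. Propositions~\ref{prop:order} and~\ref{prop:rot} give the following.

\begin{corollary}\label{cor:theta}
The function $\Theta(\eps)$ is not D-algebraic on any disc contained in $\mathcal Q$.
\end{corollary}

\section{Differential transcendence of the interval series}\label{sec:trans}

\subsection{Turning around the dominant singularity}

Fix a small $r>0$, and then take $\eps_0$ small in terms of $r$. Write
\[
t=t_c-\eps,\qquad\sqrt\eps=e^{-\ell},\qquad L=\Im\ell .
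\]
Let $\cL$ be the open set of those $\ell$ for which $|\eps|<\eps_0$ and at least one of the following holds:
\[
\text{(A)}\quad|\kappa L\eps|<\theta/4;\qquad\qquad
\text{(B)}\quad L>0\ \text{ and }\ \Im(\kappa\eps)>|\kappa\eps|/2 .
\]
This set is stable under translations to the right. For $L$ in a bounded range, it contains all $\ell$ with large real part. Hence $\cL$ and $\cL\cap(\cL-2\pi i)$ are connected.

\begin{proposition}\label{prop:cont}
The function $G(t_c-e^{-2\ell})$, defined for large real $\ell$, extends to a holomorphic function $\widehat G(\ell)$ on $\cL$.
\end{proposition}

\begin{proof}
We build a holomorphic family of Carleman problems, on discs $D_\ell$ made of two pieces.

\emph{The neck.} We use the coordinate $s$ of~\eqref{param}. On the strip $|\Im s|\le\Re\ell+\log r+1$ we have $|a|,|b|\le3r$. So $\tau$ is $C^1$-close there to the translation by $\theta$, and is univalent. Let $s_0=i(\ell+\log r)$; this point has real part $-L$, and $b(s_0)=r$. Let $\gamma$ be the polygonal line with vertices
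\[
-s_0,\qquad L-i,\qquad -L+i,\qquad s_0 .
\]
It is invariant under $\xi$. Along it, $\Re s$ is an $|L|$-Lipschitz function of $\Im s$, constant on each side of $[-1,1]$, and nonincreasing if $L>0$.

For $s\in\gamma$, the point $\tau(s)=s+R$ lies strictly to the right of the graph of this function. This is clear if $|\Im s|\ge2$, since $\Re R>\theta/2$. If $|\Im s|\le2$, we use~\eqref{tau}. Under (A), it gives $|L\Im R|<\theta/2$. Under (B), it gives $\Im R>0$, and the function is nonincreasing.

Let $\delta$ be the segment $[s_0,\tau(s_0)]$, which is almost horizontal. The four arcs $\gamma$, $\delta$, $\eta(\gamma)=\tau(\gamma)$ and $\eta(\delta)$ then form a Jordan curve. The closed region $\cN_\ell$ that it bounds is invariant under the involution $\eta$, which has one fixed point in it. The quotient $\cN_\ell/\eta$ is a closed disc with boundary $\gamma\cup\delta$. The $\eta$-invariant function $z$ is holomorphic on it.

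\emph{The outer piece.} By Lemma~\ref{lem:normal}, the condition $w=\bar z$ means that $a$ and $b$ are real. So near $z_c$, and for small $\eps\ge0$, the curve $\Gamma_t$ is given by $ab=\eps$ with $a,b\ge0$. In particular, $\Omega_{t_c}$ has a corner of angle $\theta$ at $z_c$.

The arc $z(\delta)$ depends only on $\eps$. Its endpoints are $z(s_0)$ and $z(\tau(s_0))=z(-s_0)$. As $\eps\to0$, it converges to a cross-cut of $\Omega_{t_c}$, close to an arc of radius $C_0r$ centred at $z_c$. Remove from $\Omega_{t_c}$ the corner cut off in this way. By Lemma~\ref{lem:curve}, the involution $\xi$ is defined near the remaining part of $\Gamma_{t_c}$ for all small complex $\eps$. As in Proposition~\ref{prop:real}, we perturb this part into a $\xi$-invariant arc joining the endpoints of $z(\delta)$. We choose the arc continuously in $\eps$, and inside $\Gamma_t$ when $\eps>0$. Together with $z(\delta)$, it bounds a closed region $O_\eps$ of the $z$-plane. This region contains $0$, and in the mirrored case $-1$ lies on its boundary.

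\emph{Gluing.} The function $z$ is univalent near $\delta$, and sends the side of $\cN_\ell$ to the outside of $O_\eps$. Gluing $\cN_\ell/\eta$ to $O_\eps$ along $\delta$ by means of $z$ gives a closed disc $D_\ell$. The involution $\xi$ and the function $h$ are defined near its boundary, and we obtain a holomorphic family of Carleman problems. Set $\widehat G(\ell)=\cE(H)$, where the solution $H$ is read on $O_\eps$. This is holomorphic by Lemma~\ref{lem:carleman}.

When $\ell$ is real, we have $a,b>0$ on $\gamma$, and $z$ maps $\partial D_\ell$ bijectively onto $\Gamma_t$. By the argument principle, it identifies $D_\ell$ with $\Omega_t$. Proposition~\ref{prop:real} then gives $\widehat G(\ell)=G(t)$.
\end{proof}

\begin{lemma}\label{lem:nonper}
The function $\widehat G(\ell+2\pi i)-\widehat G(\ell)$ does not vanish identically on any disc contained in $\cL\cap(\cL-2\pi i)$.
\end{lemma}

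\begin{proof}
We first show that $\widehat G(\ell)=O(|\ell|^{1/2})$ when $0\le L\le2\pi$ and $\Re\ell\to+\infty$. In this range the distance between $\gamma$ and $\eta(\gamma)$ is bounded below. So the boundary function $h/2$ has an extension $h^*$ to $D_\ell$ that is uniformly Lipschitz, in $s$ on $\cN_\ell$ and in $z$ on $O_\eps$. (Interpolate linearly on $\delta$, extend to each piece, and average under $\eta$ on the neck.) Since $\cN_\ell$ has area $O(|\ell|)$, the $L^2$ norm of $dh^*$ is $O(|\ell|^{1/2})$.

The function $H-h^*$ descends to the folded sphere. By Stokes' formula,
\[
\|\partial(H-h^*)\|_2=\|\bar\partial(H-h^*)\|_2=\|\bar\partial h^*\|_2 .
\]
Hence $\|dH\|_2=O(|\ell|^{1/2})$. In the mirrored case, the relation $H=H\circ\xi+h$ extends this bound to a fixed neighbourhood of $-1$. The mean value inequality now bounds $H'$ at $0$ in the direct case, and on $[-1,0]$ in the mirrored case. This gives the estimate.

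If the lemma fails, then by connectedness $\widehat G$ defines a holomorphic function of $e^{-\ell}$ in a punctured disc. By the estimate, the singularity at $0$ is removable. So $G$ is a convergent power series in $\sqrt{t_c-t}$ near $t_c$. However, \eqref{asympt} and the classical Abelian theorem show that for large $j$, as $t$ increases to $t_c$,
\[
G^{(j)}(t)\sim C_j(t_c-t)^{-\alpha-1-j},\qquad C_j>0,
\]
with $\tilde\alpha$ in place of $\alpha$ in the mirrored case. This exponent is irrational, a contradiction.
\end{proof}

\subsection{The branches after many turns}

Let $\ell$ range over a small disc on which (B) holds, $\eps\in\mathcal Q$, and $e^{-\ell}$ is the principal square root of $\eps$. Then $\ell+2\pi iN\in\cL$ for all $N\ge0$, and all these points give the same value of $t$. Set
\[
\Lambda=\exp\big(-4\pi^2i/\Theta(\eps)\big).
\]
Since $\Im\Theta>0$, we have $|\Lambda|<1$.

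\begin{proposition}\label{prop:branches}
After shrinking the disc, there is a function $\cG(\ell,q)$, holomorphic for $\ell$ in the disc and $q$ near $0$, such that for all large $N$,
\[
\widehat G(\ell+2\pi iN)=\cG(\ell,\Lambda^{2N}).
\]
\end{proposition}

\begin{proof}
Replacing $\ell$ by $\ell+2\pi iN$ changes the line $\gamma$. It does not change $\xi,\eta,\tau,z,h$ as functions of $s$. We solve the problem explicitly in the middle of the neck, and then use a plumbing construction.

\emph{An invariant function.} By~\eqref{tau} and (B), the function $\psi$ of~\eqref{psi} is univalent near the closure of the strip $\cS=\{|\Im s|<3\}$. It is odd: since $\xi\tau\xi=\tau^{-1}$, the function $-\psi(-s)$ also satisfies~\eqref{psi}. Let $\omega=\exp(-2\pi i\psi/\Theta)$. This function separates the $\tau$-orbits of $\cS$, and
\[
\omega\circ\tau=\omega,\qquad\omega\circ\xi=\omega\circ\eta=1/\omega,\qquad\omega(s+2\pi)=\Lambda\,\omega(s).
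\]

\emph{A particular solution.} On $\cS$, the function $h$ is an odd and $2\pi$-periodic function of $\psi$. Laurent's decomposition in the variable $e^{i\psi}$ gives $h=h_+(\psi)-h_+(-\psi)$. Here $h_+$ is periodic, holomorphic above the lower boundary of $\psi(\cS)$, and $O(e^{-\Im\psi})$ at $+i\infty$. Its domain is stable under translation by $\Theta$. Hence
\[
H_0=\sum_{n\ge0}\Big(h_+(\psi+n\Theta)+h_+\big((n+1)\Theta-\psi\big)\Big)
\]
is holomorphic in $\ell$ and in $s\in\cS$, and is $2\pi$-periodic in $s$. Since $\psi\circ\eta=\Theta-\psi$, we have $H_0\circ\eta=H_0$. By telescoping, $H_0-H_0\circ\xi=h$.

\emph{Cutting the neck.} Let $s_1=-L+2i$ and $\delta_1=[s_1,\tau(s_1)]$. The segment $\delta_1-2\pi N$ cuts $D_{\ell+2\pi iN}$ into two discs. One consists of $O_\eps$ and of the part of the neck above the segment. After a translation of this part by $2\pi N$, it is a disc $D^+$ that does not depend on $N$. The other is $M_N/\eta$, where $M_N\subset\cS$ is the part of the neck between the segment and its image under $\eta$.

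Folding either disc along its $\xi$-invariant boundary arc gives a closed disc. Its boundary is the segment, with the two endpoints identified by $\tau$. These are the only points of $\delta_1$ in the same $\tau$-orbit, because $\tau$ is $C^1$-close to a translation. So $J=\omega(\delta_1)$ is a Jordan curve. As $\psi$ increases by $\Theta$ along $\delta_1$, this curve turns clockwise around $0$. Thus $\omega$ is a coordinate near the boundary of the folded disc $D^+$, which lies on the outer side of $J$.

\emph{An auxiliary problem.} For small $q$, the map $\omega\mapsto\omega+q/\omega$ is univalent near $J$, and sends $J$ to a Jordan curve $J_q$. Use it to glue the interior of $J_q$ to the folded disc $D^+$. This gives a family of spheres, holomorphic in $(\ell,q)$, including at $q=0$. We look for $H$ holomorphic near $D^+$, and $F$ holomorphic near the closed interior of $J_q$, such that
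\[
H-H\circ\xi=h\quad\text{on }\partial D^+\setminus\delta_1,\qquad
H=H_0+F(\omega+q/\omega)\quad\text{on }\delta_1 .
\]
This is an additive Cousin problem on the sphere. The unknowns are $H$ inside $D^+$, $H-h/2$ near the folded arc, and $F$ near the added disc. The last two differ by $H_0-h/2$, which is $\xi$-invariant and thus well defined on the overlap. As in Lemma~\ref{lem:carleman}, there is a unique solution with $H(0)=0$, and it is holomorphic in $(\ell,q)$. Set $\cG(\ell,q)=\cE(H)$.

Finally, take $q=\Lambda^{2N}$ with $N$ large. The function $W=\Lambda^N(\omega+1/\omega)$ is invariant under $\xi$ and $\eta$, so it is holomorphic on the folded disc $M_N/\eta$. For $s\in\delta_1$,
\[
W(s-2\pi N)=\omega(s)+q/\omega(s).
\]
So $W$ maps the boundary of this folded disc onto $J_q$. By the open mapping theorem, it maps the disc into the closed interior of $J_q$. The function equal to $H$ on $D^+$ and to $H_0+F(W)$ on $M_N/\eta$ is therefore well defined, and it solves the Carleman problem on $D_{\ell+2\pi iN}$. The proposition follows by uniqueness.
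\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is D-algebraic. In the variable $\eps$, it satisfies $P(G)=0$ for some non-zero differential polynomial $P$ over $\C[\eps]$. By Proposition~\ref{prop:cont}, each branch $y_N=\widehat G(\ell+2\pi iN)$ satisfies the same equation.

Write $\cG=\sum_{j\ge0}a_j(\eps)q^j$. By Lemma~\ref{lem:nonper} and Proposition~\ref{prop:branches}, we have $a_j\not\equiv0$ for some $j\ge1$. Take the smallest such $j$, and set $E=\Lambda^{2j}$. On a small disc where $|\Lambda|^2\le\varrho<1$,
\[
y_N=a_0+E^N\big(a_j+O(\varrho^N)\big).
\]
By Cauchy's estimates, the derivatives of the error term are also $O(\varrho^N)$ on a smaller disc. Letting $N\to\infty$ gives $P(a_0)=0$, so $a_0$ is D-algebraic.

Let $P_d(Y)$ be the lowest non-zero homogeneous part of $P(a_0+Y)$, of degree $d\ge1$. Its coefficients are polynomials in $\eps,a_0,a_0',\dots$. The expression
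\[
\Pi(x,\eps)=E^{-dx}\,P_d(a_jE^x)
\]
is a polynomial in $x$. Dividing $P(y_N)=0$ by $E^{dN}$ gives $\Pi(N,\eps)=O(N^k\varrho^N)$ for some $k$. Hence $\Pi$ is identically zero.

Taking $x=0$ and $x=1$, we obtain $P_d(a_j)=P_d(a_jE)=0$. Both $a_j$ and $a_jE$ thus satisfy a non-trivial differential equation with D-algebraic coefficients, so they are D-algebraic. The same holds for their quotient $E=\exp(-8\pi^2ij/\Theta)$, then for $\log E$, and finally for $\Theta$. This contradicts Corollary~\ref{cor:theta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By~\cite[Secs.~3 and~4.2]{BBKN}, the first two series are $\tilde G_m(t)$ and $\tilde G_m(t)/t$. The trivariate series lie in $\mathbb Q[x,y][[t]]$, and specialize to $G_m(t)$ and $\tilde G_m(t)$ at $x=y=1$. Suppose that one of them satisfies a differential equation in $t$ with coefficients in $\C[t,x,y]$. Divide the equation by the largest possible power of $x-1$ and set $x=1$; then do the same with $y$. This yields a non-trivial equation for the univariate series, which contradicts Theorem~\ref{thm:main}.
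\end{proof}

\section{Final comments}

Our proof shows where the case $m=1$ differs from the others. There $\theta=4\pi/5$, the twist $\kappa$ vanishes, and $\tau$ has order $5$ for every $t$. This matches the group of order $10$ used in~\cite[App.~A]{BBKN}.

We have only considered differential equations in the size variable. Are the trivariate series also differentially transcendental in each catalytic variable when $m\ge2$?

Finally, Sections~\ref{sec:rot} and~\ref{sec:trans} use few features of our kernels, and one may hope to apply them to other quadrant models with large steps. They do not apply as they stand to models with small steps. For these, the circle maps come from translations of an elliptic curve, so that every rational rotation number gives a map of finite order.

\appendix
\section{Proof of Lemma~\ref{lem:twist}}\label{app}

We apply Lindstedt's method to the function $\Phi$ of~\eqref{Phi}. Set $k=c/(1-c+c^2)$ and $\lambda=(1-c)/(1+c)$. Both lie in $(0,1)$, and
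\begin{equation}\label{k}
\lambda^2=\frac{1-k}{1+3k},\qquad k^2=\nu^2(1-k)(1+3k).
\end{equation}
Let $U_j$ and $V_j$ be the $j$th derivatives of $U$ and $V$ at $0$, divided by $U''(0)+V''(0)$. Then
\begin{align*}
U_2&=1-k,&U_3&=\lambda(1-k),&U_4&=\lambda^2(1-3k),\\
V_2&=k,&V_3&=\frac{\lambda k(1+k)}{1-k},&V_4&=\frac{\lambda^2k(1+2k+3k^2)}{(1-k)^2}.
\end{align*}
Write $X\circ\tau^{\pm1}=S\pm\Delta$. By the definition of $\tau$, we have $\Phi(X,S+\Delta)=\Phi(X,S-\Delta)$. Dividing the difference by $2\Delta$ and expanding gives
\begin{multline}\label{rec}
S+kX+\frac{U_3S^2+V_3(X+S)^2}2+\frac{U_4S^3+V_4(X+S)^3}6\\
+\frac{\Delta^2}6\big(U_3+V_3+U_4S+V_4(X+S)\big)=O_4 .
\end{multline}
Let $x$ be a suitable translate of $s$, and $\varrho$ a suitable positive multiple of $\sqrt\eps$. By Lemma~\ref{lem:normal},
\[
X=\varrho\cos x+\varrho^2(\alpha_0+\alpha_2\cos2x+\beta_2\sin2x)+O(\varrho^3),
\]
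and $\tau$ acts as $x\mapsto x+\theta+\kappa_0\varrho^2+O(\varrho^3)$, where $\kappa_0$ is a positive multiple of $\kappa$.

At order $\varrho$, equation~\eqref{rec} gives $\cos\theta=-k$. At order $\varrho^2$, it gives
\begin{multline*}
(1+k)\big(\alpha_0+(2k-1)(\alpha_2\cos2x+\beta_2\sin2x)\big)\\
+\frac\lambda2k(1-k)(1+2k)\cos^2x+\frac\lambda6(1+k)(1-k+2k^2)\sin^2x=0 .
\end{multline*}
We have $k\ne1/2$, since otherwise $\nu^2=1/5$. Hence
\[
\beta_2=0,\qquad\alpha_0=-\frac{\lambda(1+3k+4k^2-4k^3)}{12(1+k)},\qquad\alpha_2=\frac{\lambda(4k^2+k-1)}{12(1+k)} .
\]
We now extract the coefficient of $\varrho^3\cos x$ in~\eqref{rec}. The cubic terms of $X$ do not contribute, because $\cos\theta+k=0$. We find
\begin{align*}
\kappa_0\sin\theta&=\big(2(1-k)V_3-kU_3\big)\alpha_0+\frac{k(2k-1)}6\big(2(1-k)V_3-(1+2k)U_3\big)\alpha_2\\
&\qquad+\frac{2(1-k)^2(2-k)V_4-k(1+2k^2)U_4}{24}\\
&=\lambda k(1+3k)\,\alpha_0+\frac{\lambda k(2k-1)(4k^2+k-1)}6\,\alpha_2+\frac{\lambda^2k(1+k)(1+2k)}8\\
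&=\frac{\lambda^2k\,(4k^2-2k-1)(4k^3+11k^2-1)}{36(1+k)} .
\end{align*}
By~\eqref{k}, we have $4k^2-2k-1=k^2(1-\nu^{-2})$, which vanishes only when $m=1$. The cubic $4k^3+11k^2-1$ has no rational root, so it is irreducible over $\mathbb Q$. But by~\eqref{k} again, $k$ has degree at most $2$ over $\mathbb Q$. Therefore $\kappa\ne0$ for $m\ge2$.\qed

\end{document}
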